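\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\core}{\mathfrak c}
\newcommand{\bnd}{\mathfrak b}

\title[Residue tables and weak horizontal strips]{A short proof of the residue
table criterion for weak horizontal strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka showed that the weak horizontal strips that can be added to a
$k$-bounded partition, and with them the Pieri rule for $k$-Schur functions, are
determined by the zeros of its residue table. We give a short, self-contained
proof, in which the original case analysis is replaced by subtracting two
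instances of one linear identity. Along the way we obtain short proofs of his
formulas for the $k$-conjugate and for the size of the $(k+1)$-core.
\end{abstract}

\maketitle

\section{Introduction}

Lapointe, Lascoux and Morse \cite{LLM03} discovered $k$-Schur functions while
studying the Schur positivity of Macdonald polynomials. At $t=1$, these functions
can be defined by a Pieri rule \cite{LM07}, in which horizontal strips give way to
\emph{weak} horizontal strips. To recognize such a strip from its definition, one
has to compute two $k$-conjugates, and hence two $(k+1)$-cores.

\medskip

Konvalinka \cite[Theorem 5.4]{Kon} found a criterion that avoids this. It uses the
\emph{residue table} $(r_{ij})$, which he had introduced with Fishel \cite{FK}.
Adding one cell to each column in a set $S\subseteq\{1,\ldots,k\}$ produces a weak
horizontal strip exactly when $r_{ij}>0$ for all $i\le j$ with $i\notin S$ and
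$j+1\in S$.

\begin{example}\label{ex:intro}
Let $k=4$ and $\lambda=44211$. The residue table is
$$\begin{matrix}2&0&0&0\\&1&1&0\\&&0&0\\&&&0\end{matrix}$$
Its zeros say that $3\in S$ forces $1\in S$, and that $4\in S$ forces $1,3\in S$.
The only possible sets of size two are $\{1,2\}$ and $\{1,3\}$, and so
$s^{(4)}_{44211}h_2=s^{(4)}_{442211}+s^{(4)}_{443111}$.
\end{example}

The purpose of this paper is to give a simpler proof of this criterion
(Theorem~\ref{main}). The only earlier proof known to us is the one in \cite{Kon}.
There, a formula for the $k$-conjugate is first established by a double induction.
The residue and quotient tables of the enlarged partition are then determined by
an induction whose step has sixteen cases, and necessity requires a further
argument about the first violation of the criterion.

\medskip

We never determine the new residue table. Instead, we observe that the
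\emph{partial row sums} of the quotient table satisfy a linear identity in the
column lengths of the partition. Subtracting this identity for the two partitions
shows that each partial sum changes by $0$ or $\pm1$, and says when; both
directions of the criterion follow at once. The formula for the $k$-conjugate comes
from counting the beads in an interval in two ways. The only result that the proof
takes from the literature is the bijection needed to \emph{define} $k$-conjugation.

\medskip

Some ingredients are borrowed. The bead model of a core is classical
\cite[\S 2.7]{JK}, and its encoding by first gaps appears in \cite{Ric,FTV}; see
Remark~\ref{shi}. Linusson and \"Ozdemir \cite{LO} use the same model to describe
weak covers, which are the strips of size one. Observation \eqref{max} below, and
its use in checking the vertical strip condition, come from Konvalinka's proof.
Weak strips also have descriptions in terms of cores and affine permutations
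\cite{LM05,LLMS}, which we do not need.

\medskip

Sections \ref{cores} and \ref{tables} contain the definitions and the linear
identity. We compute the $k$-conjugate in Section~\ref{conj} and prove the criterion
in Section~\ref{strips}. The last two sections are supplements: they reprove the
$k$-rectangle property and Konvalinka's formula for the size of a core. A reader who
knows the definitions will find the entire proof of the criterion in equations
\eqref{key} and \eqref{max}, Proposition~\ref{kconj}, Lemma~\ref{change}, and the
proof that follows the lemma.

\section{Cores, $k$-bounded partitions and $k$-Schur functions}\label{cores}

\subsection{Partitions and cores}

Fix $k\ge1$, and write $n=k+1$ and $[k]=\{1,\ldots,k\}$. Diagrams are drawn in the
English convention. For a partition $\lambda$, let $\lambda'_j$ be the length of
column $j$, and let $m_j(\lambda)=\lambda'_j-\lambda'_{j+1}$ be the multiplicity of
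the part $j$. A skew shape is a \emph{horizontal strip} if it has at most one cell
in each column, and a \emph{vertical strip} if it has at most one in each row. Thus,
for $\alpha\subseteq\beta$, the shape $\beta/\alpha$ is a vertical strip if and only
if $\beta'_{p+1}\le\alpha'_p$ for all $p\ge1$, that is,
\begin{equation}\label{vert}
\beta'_{p+1}-\alpha'_{p+1}\le m_p(\alpha)\qquad\text{for all }p\ge1.
\end{equation}

A partition is \emph{$k$-bounded} if no part exceeds $k$, and is an \emph{$n$-core}
if no cell has hook length $n$. Call a cell of an $n$-core $\pi$ \emph{short} if its
hook length is at most $k$, and let $\bnd(\pi)$ list the numbers of short cells in
the rows of $\pi$. The map $\bnd$ is a bijection from $n$-cores to $k$-bounded
partitions \cite{LM05}; call its inverse $\core$. The \emph{$k$-conjugate} of
$\lambda$ is $\lambda^{(k)}=\bnd(\core(\lambda)')$. Its parts count the short cells
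in the columns of $\core(\lambda)$.

\subsection{Weak strips and $k$-Schur functions}

For $k$-bounded $\lambda$ and $\nu$, the shape $\nu/\lambda$ is a \emph{weak
horizontal strip} if it is a horizontal strip, $\lambda^{(k)}\subseteq\nu^{(k)}$,
and $\nu^{(k)}/\lambda^{(k)}$ is a vertical strip.

\medskip

Given $S\subseteq[k]$, put $\sigma_j=1$ for $j\in S$ and $\sigma_j=0$ for all other
$j$. Following \cite{Kon}, let $\lambda^S$ be the diagram with column lengths
$\lambda'_j+\sigma_j$. It is a partition if and only if $m_j(\lambda)>0$ for all
$j\ge1$ with $j\notin S$ and $j+1\in S$. The partitions obtained in this way are
exactly the $k$-bounded $\nu$ for which $\nu/\lambda$ is a horizontal strip.

\medskip

The \emph{$k$-Schur functions} $s^{(k)}_\lambda$, indexed by $k$-bounded partitions,
form the basis of $\mathbb Q[h_1,\ldots,h_k]$ determined by $s^{(k)}_\emptyset=1$
and the Pieri rule $s^{(k)}_\lambda h_p=\sum_\nu s^{(k)}_\nu$ for $p\in[k]$
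\cite{LM07}. Here $h_p$ is the complete homogeneous symmetric function, and
$\nu/\lambda$ runs over the weak horizontal strips of size $p$.

\section{Residue and quotient tables}\label{tables}

Let $\lambda$ be $k$-bounded and write $m_j=m_j(\lambda)$. Its \emph{residue table}
$(r_{ij})$ and \emph{quotient table} $(q_{ij})$, where $1\le i\le j\le k$, are
defined by starting from $r_{i,i-1}=0$ and repeatedly dividing with remainder:
\begin{equation}\label{def}
r_{i,j-1}+m_j=(k+1-j)\,q_{ij}+r_{ij},\qquad 0\le r_{ij}\le k-j.
\end{equation}

We need two consequences. First, put $d_{ij}=q_{ii}+\cdots+q_{ij}$. Summing
\eqref{def} along row $i$ gives
$m_i+\cdots+m_j=\sum_{h=i}^j(k+1-h)q_{ih}+r_{ij}$. Since $q_{ih}$ occurs in exactly
$j-h$ of the sums $d_{ii},\ldots,d_{i,j-1}$, this reads
\begin{equation}\label{key}
\lambda'_i-\lambda'_{j+1}=(d_{ii}+\cdots+d_{i,j-1})+(k+1-j)\,d_{ij}+r_{ij}.
\end{equation}

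Second, for $j<k$ the largest possible residue in column $j$, namely $k-j$, is the
divisor used in column $j+1$. So $r_{ij}=k-j$ gives $q_{i,j+1}\ge1$ and
$r_{i,j+1}=r_{j+1,j+1}$, after which rows $i$ and $j+1$ obey the same recursion. In
short, for $j<k$,
\begin{equation}\label{max}
r_{ij}=k-j\quad\Longrightarrow\quad q_{i,j+1}\ge1\ \text{ and }\
r_{il}=r_{j+1,l}\ \text{ for } j<l\le k.
\end{equation}

\section{The $k$-conjugate and the size of the core}\label{conj}

The following is \cite[Corollary 4.4]{Kon}. We prove it directly.

\begin{proposition}\label{kconj}
If $\lambda$ is $k$-bounded and $j\in[k]$, then
$m_{k+1-j}(\lambda^{(k)})=\sum_{i=1}^j q_{ij}$. Consequently, column $k+1-j$ of
$\lambda^{(k)}$ has length $\sum_{i=1}^j d_{ij}$.
\end{proposition}

\begin{proof}
Number the steps of the infinite boundary path of $\core(\lambda)$ by consecutive
integers, from south-west to north-east. Call the vertical steps \emph{beads} and
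the horizontal steps \emph{gaps}. All sufficiently small integers are beads, and all
sufficiently large ones are gaps. The cells correspond to the pairs $g<b$ of a gap
and a bead: the cell lies in the column of $g$ and the row of $b$, and its hook
length is $b-g$. As no hook length is $n$, if $g$ is a gap then so is $g+n$. Hence
each congruence class modulo $n$ consists of beads up to its first gap, and of gaps
from there on. Let $a_0<\cdots<a_k$ be these first gaps, and put $a_{-1}=-\infty$,
$a_{k+1}=\infty$.

The \emph{window} $(x-n,x]$ contains one integer congruent to each $a_i$, and this
integer is a gap exactly when $a_i\le x$. Therefore, for $0\le j\le k+1$,
\begin{equation}\label{window}
a_{j-1}\le x<a_j\quad\Longrightarrow\quad
(x-n,x]\text{ contains $j$ gaps and $k+1-j$ beads.}
\end{equation}
For $x$ in this range, if $x$ is a bead then its row has $j$ short cells, and if
$x-n$ is a gap then the column of $x-n$ has $k+1-j$ short cells. Moreover, $x-n$ is
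a gap exactly when $x$ is a gap other than $a_0,\ldots,a_k$. So for $j\in[k]$, the
open interval $(a_{j-1},a_j)$ contains $m_j$ beads and $m_{k+1-j}(\lambda^{(k)})$
gaps. Its gaps are its integers congruent to one of $a_0,\ldots,a_{j-1}$. For
$1\le i\le j$, let $\kappa_{ij}$ be the number of those congruent to $a_{i-1}$. It
remains to show that $\kappa_{ij}=q_{ij}$.

For $j\ge i-1$, let $x_{ij}$ be the largest integer $\le a_j$ congruent to
$a_{i-1}$, and let $\rho_{ij}$ be the number of beads in $(x_{ij},a_j]$. Then
$\rho_{i,i-1}=0$, and $\rho_{ij}\le k-j$ because the window ending at $a_j$ has
$k-j$ beads. For $j\ge i$, the interval $(x_{i,j-1},x_{ij}]$ consists of
$\kappa_{ij}$ windows, each ending in $(a_{j-1},a_j)$. Count the beads in
$(x_{i,j-1},a_j]$ by cutting it at $a_{j-1}$, and again by cutting it at $x_{ij}$:
$$\rho_{i,j-1}+m_j=(k+1-j)\,\kappa_{ij}+\rho_{ij}.$$
This is the recursion \eqref{def}, so $\rho_{ij}=r_{ij}$ and $\kappa_{ij}=q_{ij}$.
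\end{proof}

\begin{example}\label{ex:conj}
For $k=4$ and $\lambda=44211$, we have $\core(\lambda)=(10,6,2,1,1)$. As beads we
may take the negative integers and $1,2,4,9,14$, so the first gaps are $0,3,6,7,19$.
The four intervals between them contain $0,1,0,9$ gaps. These are the column sums of
the quotient table
$\begin{smallmatrix}0&1&0&2\\&0&0&3\\&&0&2\\&&&2\end{smallmatrix}$,
and $\lambda^{(4)}=3\,1^9$.
\end{example}

\begin{remark}\label{shi}
The proof shows that $d_{ij}=\lfloor(a_j-a_{i-1})/n\rfloor$. These are the Shi
coordinates that Fishel, Tzanaki and Vazirani \cite{FTV}, following Richards
\cite{Ric}, attach to a core. The connection between their row and column sums and
the bounded partitions of \cite{BB,LM05} is pointed out in \cite{FTV}.
\end{remark}

The same picture gives \cite[Theorem 4.6]{Kon}. We do not use this result, and
postpone its proof to Section~\ref{proofs}.

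\begin{theorem}\label{size}
If $\lambda$ is $k$-bounded, then, with all indices ranging over $[k]$,
\begin{align*}
|\core(\lambda)|-|\lambda|
&=\sum_{i\le j}\left(q_{ij}(r_{ij}+\lambda'_{j+1})+(k+1-j)\binom{q_{ij}}2\right)\\
&=\sum_{i\le j}r_{ij}q_{ij}+\sum_{i\le j<h}r_{hh}q_{ij}
 +\sum_{i\le j\le h}(k+1-h)q_{hh}q_{ij}-\sum_j j(k+1-j)\tbinom{q_{jj}+1}2.
\end{align*}
\end{theorem}

\section{Weak horizontal strips and weak covers}\label{strips}

We come to the main theorem. The equivalence of (a) and (c) is
\cite[Theorem 5.4]{Kon}; the implication from (b) to (c) is
\cite[Lemma 5.6(b)]{Kon}.

\begin{theorem}\label{main}
Let $\lambda$ be a $k$-bounded partition with residue table $(r_{ij})$, and let
$S\subseteq[k]$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda^S$ is a partition and $\lambda^S/\lambda$ is a weak horizontal
strip;
\item[(b)] $\lambda^S$ is a partition and
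$\lambda^{(k)}\subseteq(\lambda^S)^{(k)}$;
\item[(c)] $r_{ij}>0$ whenever $1\le i\le j$, $i\notin S$ and $j+1\in S$.
\end{enumerate}
In particular, adding a cell in column $j$ gives a weak cover exactly when
$r_{i,j-1}>0$ for all $i<j$.
\end{theorem}

The proof rests on a comparison of the numbers $d_{ij}$ for $\lambda$ and for
$\lambda^S$. Table entries written without an argument belong to $\lambda$.

\begin{lemma}\label{change}
Suppose that $\lambda^S$ is a partition. For $1\le i\le j\le k$, put
$$e_{ij}=d_{ij}(\lambda^S)-d_{ij}(\lambda),\qquad
t_{ij}=\sigma_i-(e_{ii}+\cdots+e_{i,j-1}).$$
Then $t_{ij}\in\{0,1\}$, and
$$e_{ij}=\begin{cases}
\phantom{-}1&\text{if } t_{ij}=1,\ j+1\notin S,\ r_{ij}=k-j,\\
-1&\text{if } t_{ij}=0,\ j+1\in S,\ r_{ij}=0,\\
\phantom{-}0&\text{otherwise.}
\end{cases}$$
\end{lemma}

\begin{proof}
Subtracting \eqref{key} for $\lambda$ from \eqref{key} for $\lambda^S$ gives
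$$r_{ij}+t_{ij}-\sigma_{j+1}=(k+1-j)\,e_{ij}+r_{ij}(\lambda^S),
\qquad\text{so}\qquad
e_{ij}=\left\lfloor\frac{r_{ij}+t_{ij}-\sigma_{j+1}}{k+1-j}\right\rfloor.$$
If $t_{ij}\in\{0,1\}$, this is the stated formula, because $0\le r_{ij}\le k-j$. The
formula in turn shows that $t_{i,j+1}=t_{ij}-e_{ij}\in\{0,1\}$. Since
$t_{ii}=\sigma_i$, we are done by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Each of the three conditions implies that $\lambda^S$ is a partition; for (c), take
$i=j$ and use $m_j\ge r_{jj}$. So we may assume that it is one, and then
$\lambda^S/\lambda$ is a horizontal strip. Put $\alpha=\lambda^{(k)}$ and
$\beta=(\lambda^S)^{(k)}$. By Proposition~\ref{kconj},
\begin{equation}\label{diff}
\beta'_{k+1-j}-\alpha'_{k+1-j}=e_{1j}+\cdots+e_{jj}\qquad\text{for }j\in[k].
\end{equation}

(a)$\Rightarrow$(b). This is part of the definition.

\smallskip

(b)$\Rightarrow$(c). By the lemma, the terms on the right of \eqref{diff} are all
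$\le0$ if $j+1\in S$, and all $\ge0$ otherwise. Their sum is nonnegative, so every
$e_{ij}$ is nonnegative. If $i\notin S$, then $t_{ij}\le\sigma_i=0$, so $t_{ij}=0$.
If also $j+1\in S$, then $r_{ij}>0$, since otherwise $e_{ij}=-1$.

\smallskip

(c)$\Rightarrow$(a). Suppose that some $e_{ij}$ is $-1$, so that $t_{ij}=0$,
$j+1\in S$ and $r_{ij}=0$. By (c) we have $i\in S$. Hence
$e_{ii}+\cdots+e_{i,j-1}=1$, and $e_{ih}=1$ for some $h<j$. Then $h+1\notin S$ and
$r_{ih}=k-h$, and \eqref{max} gives $r_{h+1,j}=r_{ij}=0$, contrary to (c).

So every $e_{ij}$ is $0$ or $1$, and $\alpha\subseteq\beta$ by \eqref{diff}. For
$j<k$, if $e_{ij}=1$ then $r_{ij}=k-j$, and so $q_{i,j+1}\ge1$ by \eqref{max}. With
Proposition~\ref{kconj}, this yields
$$\beta'_{k+1-j}-\alpha'_{k+1-j}=\sum_{i=1}^je_{ij}\le\sum_{i=1}^{j+1}q_{i,j+1}
=m_{k-j}(\alpha).$$
This is \eqref{vert} for $p=k-j$, and \eqref{vert} is trivial for $p\ge k$. Hence
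$\beta/\alpha$ is a vertical strip.
\end{proof}

\begin{example}
Let $k=4$ and $\lambda=44211$ again, so that $\lambda^{(4)}=3\,1^9$. For $S=\{1,3\}$
and $S=\{2,3\}$, the tables $(e_{ij})$ are
$$\begin{array}{rrrr}0&0&0&1\\&0&0&0\\&&0&1\\&&&0\end{array}
\qquad\text{and}\qquad
\begin{array}{rrrr}0&-1&0&1\\&0&1&0\\&&0&1\\&&&0\end{array}$$
In the first case, the $4$-conjugate gains two cells in column $1$ and becomes
$3\,1^{11}$. In the second, the zero $r_{12}$ makes it lose its cell in column $3$,
and it becomes $2^2\,1^{10}$. Only the first set gives a weak horizontal strip.
\end{example}

The Pieri rule now takes the form given in \cite[Corollary 5.7]{Kon}.

\begin{corollary}\label{pieri}
If $\lambda$ is $k$-bounded and $p\in[k]$, then
$s^{(k)}_\lambda h_p=\sum_S s^{(k)}_{\lambda^S}$, summed over the $p$-element sets
$S\subseteq[k]$ that satisfy condition \textup{(c)}. \qed
\end{corollary}

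\begin{remark}
A companion criterion for weak \emph{vertical} strips (vertical strips whose
$k$-conjugates form a horizontal strip) is stated without proof in
\cite[Theorem 5.8]{Kon}. It concerns adding $\sigma_j\ge0$ cells to column $j$, at
most $k$ cells in all, and requires, for $i<j$ with $\sigma_j>0$, that
$$\sigma_j\le r_{i,j-1}\le k+1-j-\sigma_i+
\bigl|\{h: i\le h\le j-2,\ r_{ih}>\max(k-h-\sigma_i,\,r_{i,j-1})\}\bigr|.$$
We do not treat this statement, which needs amending. Take $k=7$,
$\lambda=6\,4^2\,3^4\,2^5\,1^4$, $\sigma_1=3$, $\sigma_7=1$, and all other
$\sigma_j=0$. The first row of the residue table is $4,3,2,0,0,1,0$, and its sixth
column consists of ones, so the inequalities hold. The enlarged partition is
$\nu=7\,4^2\,3^4\,2^5\,1^7$. However, $\lambda^{(7)}=6\,5^2\,4^3\,2^3\,1^6$ and
$\nu^{(7)}=7\,5^2\,4^3\,2^4\,1^7$ differ by two cells in the first column.
\end{remark}

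\section{An application: the $k$-rectangle property}

The next result is due to Lapointe and Morse \cite[Theorem 40]{LM07}. As in
\cite[\S 6]{Kon}, we deduce it by comparing two instances of the Pieri rule.

\begin{theorem}
Let $l\in[k]$, and let $\mu=l^{k+1-l}$. Then
$s^{(k)}_\lambda s_\mu=s^{(k)}_{\lambda\cup\mu}$ for every $k$-bounded $\lambda$,
where $\lambda\cup\mu$ has the parts of both $\lambda$ and $\mu$.
\end{theorem}

\begin{proof}
By \eqref{def}, the partitions $\lambda$ and $\lambda\cup\mu$ have the same residue
table. So the same sets $S$ satisfy (c) for both, and
$(\lambda\cup\mu)^S=\lambda^S\cup\mu$ for these sets. By Corollary~\ref{pieri}, the
linear map $\varphi\colon s^{(k)}_\lambda\mapsto s^{(k)}_{\lambda\cup\mu}$ commutes
with multiplication by $h_1,\ldots,h_k$. It is therefore multiplication by
$\varphi(1)=s^{(k)}_\mu$. Finally, $s^{(k)}_\mu$ is the Schur function $s_\mu$, as
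holds for any partition whose hook lengths are all at most $k$ \cite{LM07}.
\end{proof}

\section{Proof of the size formula}\label{proofs}

\begin{proof}[Proof of Theorem \ref{size}]
Keep the notation from the proof of Proposition~\ref{kconj}. We must count the cells
that are not short, that is, the pairs of a gap $g$ and a bead $b>g+n$. Putting
$x=g+n$, we count instead the pairs of a gap $x\notin\{a_0,\ldots,a_k\}$ and a bead
$b>x$. There are no beads beyond $a_k$, so the relevant gaps are the numbers
$x_{ij}-un$ with $1\le i\le j\le k$ and $0\le u<q_{ij}$. Such a gap is followed by
$u(k+1-j)$ beads up to $x_{ij}$, by $r_{ij}$ more up to $a_j$, and by
$m_{j+1}+\cdots+m_k=\lambda'_{j+1}$ after that. Summing over $u$ gives the first
expression.

Since $0\le r_{i,j-1}\le k+1-j$, we have $q_{ij}\in\{q_{jj},q_{jj}+1\}$, and in both
cases
$$\binom{q_{ij}}2=q_{jj}q_{ij}-\binom{q_{jj}+1}2.$$
Substituting this and
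$\lambda'_{j+1}=\sum_{h>j}\bigl(r_{hh}+(k+1-h)q_{hh}\bigr)$ into the first
expression gives the second.
\end{proof}

\end{document}
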